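# Barrier crossing rates and ergodicity breaking beyond the phase space gap in systems with long range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The isotropic XY model with two-spin and four-spin mean-field interactions has a magnetization gap below an energy $E_c$, which breaks ergodicity. We determine how often the deterministic $N$-body dynamics crosses the barrier that replaces the gap above $E_c$. At fixed $N$, the frequency vanishes as $(E-E_c)^{(N-1)/2}$, with an explicit amplitude. At fixed energy and large $N$, we prove an Eyring–Kramers law for the crossing of a macroscopic window around the barrier. The exponent is the entropy barrier, and the prefactor is proportional to the growth rate $\lambda$ of the Vlasov instability of the barrier state. No external noise, ergodic hypothesis or kinetic approximation is used. Near the metastability line $\lambda$ vanishes, and the frequency is then negligible compared with the estimate of transition state theory.

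## I. Introduction

This paper asks what remains of ergodicity breaking in a long range system once the gap responsible for it has closed. Gaps in the accessible values of an order parameter were found in anisotropic spin models [1] and in an Ising chain [2]. Bouchet, Dauxois, Mukamel and Ruffo [3] showed that they also occur for isotropic rotators. Below a threshold energy, the magnetization of their model can never pass from one side of the gap to the other. Above it, they observed switches in a simulation with 20 particles, and did not compute their frequency.

Two laws have been proposed for such switches, on the basis of fluctuation arguments and simulations. At large $N$, lifetimes should grow as $e^{N\Delta s}$, where $\Delta s$ is an entropy barrier [2,4]. At fixed $N$, they should diverge as a power of the distance to the threshold, a behavior conjectured to be universal in Ref. [5]. Equilibrium probabilities alone cannot establish either law, since a trajectory which reaches the top of the barrier may turn back.

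In rate theory, recrossings are accounted for by the formulas of Langer, Grote and Hynes, and Pollak [6], in which the growth rate of the unstable mode multiplies the equilibrium weight of the saddle. Such formulas are theorems for mean-field models with stochastic dynamics [7]. For Hamiltonian dynamics, the closest results known to us concern the nonlinear wave equation at low temperature [8,9], where recrossings are asymptotically absent [9]. Here the temperature is fixed, the large parameter is $N$, and recrossings change the answer at leading order. A crossing also lasts a time of order $\ln N$, beyond the fixed time intervals covered by the Braun–Hepp theorem [10].

We consider the model of Ref. [3],

$$H=\sum_{n=1}^N\frac{p_n^2}{2}+NV(m),\qquad V(m)=\frac{m^2}{2}-K\frac{m^4}{4},\qquad me^{i\psi}=\frac1N\sum_n e^{i\theta_n},\tag{1}$$

with $K>1$ and $N\ge3$. The potential has its maximum $E_c=1/(4K)$ at $m_*=K^{-1/2}$. Put $\alpha_n=\theta_n-\psi$ and $\langle g\rangle=N^{-1}\sum_n g(\alpha_n,p_n)$. For $m>0$ the equations of motion give

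$$\dot p_n=V'(m)\sin\alpha_n,\quad \dot\alpha_n=p_n-\dot\psi,\quad \dot m=-\langle p\sin\alpha\rangle,\quad m\dot\psi=\langle p\cos\alpha\rangle .\tag{2}$$

Initial conditions are drawn from the normalized microcanonical measure $\mu\propto\delta(H-NE)\,d\theta\,dp$.

Fix a window $0<m_1<m_2<1$. A *passage* is a time interval which begins with $m=m_1$, ends with $m=m_2$, and has $m_1<m<m_2$ in between. Since $\mu$ is invariant, the mean number of passages ending in $(0,t]$ is $\nu t$ for some $\nu$. In these terms, the ergodicity breaking of Ref. [3] says that $\nu=0$ when $E<E_c$ and the window contains $m_*$. We shall compute $\nu$ for $E>E_c$.

Let $P_N(m)$ be the probability density of $m$. The entropy is [3]

$$s(m)=\tfrac12\ln[E-V(m)]-m\phi(m)+\ln I_0(\phi(m)),\tag{3}$$

where $\phi$ is the inverse function of $I_1/I_0$. Between $E_c$ and the metastability line $E_s(K)$, it has local maxima at $0$ and at some $m_f$, separated by a minimum at $m_b$. Define

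$$T=2[E-V(m_b)],\quad h=-V'(m_b),\quad \Lambda=-V''(m_b)/T,\quad \gamma^2=s''(m_b).$$

Let $\mathcal C(t)$ be the equilibrium autocovariance of $\cos\alpha$ for a single pendulum with energy $\mathcal H=p^2/2-h\cos\alpha$ at temperature $T$. The equation

$$\Lambda D(\lambda)=1,\qquad D(z)=\mathcal C(0)-z\int_0^\infty e^{-zt}\mathcal C(t)\,dt,\tag{4}$$

has at most one root $\lambda>0$. If it has none, we set $\lambda=0$.

**Main result.** *For every $K>1$ and $E_c<E<E_s$ there is $\delta_0>0$, independent of $N$, such that every fixed window with $m_b-\delta_0\le m_1<m_b<m_2\le m_b+\delta_0$ satisfies*

$$\nu=\frac{\lambda+o(1)}{\gamma\sqrt{2\pi N}}\,P_N(m_b)\qquad(N\to\infty).\tag{5}$$

*For any wider window, the right-hand side is an upper bound on $\nu$. One has $\lambda>0$ near $E_c$ and $\lambda=0$ near $E_s$.*

The paper is arranged as follows. Section II treats finite $N$. It shows that the gap is the only obstruction to passages, and derives the power law at the threshold. Section III describes the barrier and the fluctuations around it. Section IV proves Eq. (5) and deduces the escape rates of both phases. Section V contains our conclusions.

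## II. Phase space connectivity

We begin with some general properties of $\nu$. By Eq. (2), $|\dot m|\le v_0=[2(E-\min V)]^{1/2}$, so $\nu$ is finite. Widening the window can only decrease $\nu$. By time reversal, downward passages have the same frequency as upward ones.

Let $\mathcal U$ be the set of states in the window whose future orbit first leaves it at $m_2$. For any bounded $\chi\ge0$ supported in the window, with integral one,

$$\nu=\int\chi(m)\,\dot m\,\mathbf 1_{\mathcal U}\,d\mu .\tag{6}$$

Indeed, the time integral of the integrand over a complete visit to the window is 1 for a passage and 0 otherwise. The two incomplete visits at the ends of $[0,t]$ contribute a bounded amount. Averaging, dividing by $t$ and letting $t\to\infty$ gives Eq. (6), which is a form of the reactive flux formula [11].

Now let the window contain $m_*$. For $E<E_c$ this value is forbidden. For $E=E_c$ it is taken only at equilibrium points, so again $\nu=0$.

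For $E>E_c$, the Jacobi metric $2N(E-V)\sum_n d\theta_n^2$ is a Riemannian metric on the whole torus. A geodesic therefore joins a configuration with $m=0$ to one with $m=1$, and it is a trajectory of energy $NE$. All nearby trajectories also contain a passage. Hence *$\nu>0$ if and only if $E>E_c$.*

To see how $\nu$ vanishes, fix $N$ and put $E=E_c+\varepsilon$. Assume that $Nm_*\notin\{N-2,N-4,\dots\}$, so that no collinear configuration has $m=m_*$. Then $|\nabla m|^2=\langle\sin^2\alpha\rangle/N$ does not vanish on $\Sigma=\{\theta:m=m_*\}$, which is a smooth compact hypersurface. With $x=m-m_*$,

$$\ddot x=-NV'(m)|\nabla m|^2+p\cdot(\nabla^2m)\,p .$$

Here $-V'(m)=2x+O(x^2)$ and $|p|^2=O(\varepsilon+x^2)$. There are thus positive constants $\delta,C_1,C_2$, depending on $N$ and $K$, such that

$$\operatorname{sgn}(x)\,\ddot x\ge C_1|x|-C_2\varepsilon\qquad\text{for }0<|x|\le\delta .$$

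Consider an orbit which crosses $\Sigma$ with $\dot x=v>0$. In both directions of time, as long as $\dot x>0$ and $|x|\le\delta$,

$$\dot x^2\ge v^2+C_1x^2-2C_2\varepsilon|x|\ge v^2-C_2^2\varepsilon^2/C_1 .$$

If $v>C_2\varepsilon/\sqrt{C_1}$, the orbit therefore crosses the whole interval $|x|\le\delta$ monotonically.

The upward flux through $\Sigma$ is uniformly distributed over $\Sigma$ and over the ball $|p_\parallel|^2\le2N\varepsilon$ of tangential momenta. Since $v^2=|\nabla m|^2(2N\varepsilon-|p_\parallel|^2)$, the crossings not covered by the last argument form a fraction $O(\varepsilon)$ of the total. The total flux is the area $|\Sigma|$ times the volume of this ball, divided by the density of states

$$|S^{N-1}|\int[2N(E-V)]^{N/2-1}d\theta .$$

Thus, for any window around $m_*$ contained in $|x|\le\delta$,

$$\nu=[1+o(1)]\sqrt{\frac N{2\pi}}\,\frac{\Gamma(\frac N2)}{\Gamma(\frac{N+1}2)}\,\frac{|\Sigma|\,(E-E_c)^{(N-1)/2}}{\int(E_c-V)^{N/2-1}d\theta}\qquad(E\downarrow E_c).\tag{7}$$

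This establishes, for crossings of such a window, a power law of the kind conjectured in Ref. [5]. The exponent is about half of the value $N-1$ for the flux over an isolated nondegenerate saddle [12], because the barrier is flat along $\Sigma$.

## III. Statistical mechanics

We use the local limit theorem in its uniform version [13]. Consider a family of laws on $\mathbb R^d$ with uniformly bounded third moments and uniformly positive definite covariances. Suppose that a fixed convolution power has a uniformly bounded density. Then the density of the normalized sum of $N$ independent copies converges to the Gaussian density, uniformly in the argument and over the family.

We apply it to $Z=(\cos\alpha,\sin\alpha,p^2/2)$, or to its first two components, under densities which lie between two fixed multiples of Gaussians in $p$. The fifth convolution power is bounded, because both the five-step planar random walk and the $\chi^2_5$ law have bounded densities.

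**The entropy barrier.** Integrating over the momenta gives a factor $(E-V)^{N/2-1}$. Next we tilt the angles by $e^{\phi\cos\alpha}$. The variances of $\cos\alpha$ and $\sin\alpha$ become $1/\phi'$ and $m/\phi$, and the local limit theorem yields

$$P_N(m)=c_N\,w(m)\,e^{Ns(m)}[1+o(1)],\qquad w(m)=\frac{\sqrt{m\phi\phi'}}{E-V(m)} .\tag{8}$$

This holds uniformly for $m$ bounded away from 1, with $c_N$ independent of $m$.

Differentiating Eq. (3), we find

$$s'=\frac{\phi\,(\mathcal E-E)}{E-V},\qquad \mathcal E(m)=V-\frac{V'}{2\phi}.$$

Thus $s'<0$ on $(0,m_*]$, while on $(m_*,1)$

$$\frac{2m\phi}{|V'|}\,\mathcal E'=3+\frac2{Km^2-1}-\frac1y-2m\phi,\qquad y=\frac{d\ln m}{d\ln\phi}=\frac\phi m-1-m\phi>0 .\tag{9}$$

The function $y$ is decreasing. To see this, denote derivatives with respect to $\ln\phi$ by subscripts. Then $y_1=(\phi/m)(1-y)-m\phi(1+y)$, and at any zero of $y_1$ one finds $y_2=-2m\phi\,y(1+y)<0$. Since $y=1-\phi^2/4+\dots$ decreases initially, $y_1$ cannot have a first zero.

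The right-hand side of Eq. (9) therefore decreases strictly from $+\infty$ to $-\infty$. So $\mathcal E$ rises from $E_c$ to a single maximum, which defines $E_s$, and then falls to $V(1)<E_c$. For $E_c<E<E_s$, the entropy has exactly two nonzero critical points $m_b<m_f$, with $s''(m_b)>0>s''(m_f)$.

From now on $E$ is fixed in this range, $x=m-m_b$ and $P_b=P_N(m_b)$. Note that $s'(m_b)=0$ means $h=T\phi(m_b)$.

**Fluctuations at fixed magnetization.** Let $f_m$ be the one-particle probability density proportional to

$$\exp\Big[\phi(m)\cos\alpha-\frac{p^2}{4(E-V(m))}\Big].$$

Write $f_m(g)$ for averages, and put $f=f_{m_b}\propto e^{-\mathcal H/T}$. Let $\mu_m$ be $\mu$ conditioned on $m$. Under $\mu_m$, the pairs $(\alpha_n,p_n)$ are distributed as independent samples of $f_m$ conditioned on $\langle Z\rangle=f_m(Z)$, since the product density is constant on this constraint.

We denote the scalar product and norm of $L^2(f)$ by $(\cdot,\cdot)$ and $\|\cdot\|$. We call $g$ *centered* if $f(g)=0$, and we set $\|g\|_*=\sup|g|/(1+|p|)$. Two centered functions will recur:

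$$c=\cos\alpha-m_b,\qquad \ell=\partial_m\ln f_m\big|_{m_b}=\phi'c+\frac h{T^2}(p^2-T).$$

Direct computation gives

$$J\equiv\|\ell\|^2=\phi'+2\phi^2,\qquad(\ell,c)=1,\qquad(\ell,\mathcal H)=0,\qquad\gamma^2=\Lambda-J .\tag{10}$$

For centered $g$, let $a(g)=(\ell,g)$. Let $\sigma(g)$ be the norm of the component $g^\perp$ of $g$ orthogonal to 1 and $Z$. The span of 1 and $Z$ has the orthogonal basis $1$, $\sin\alpha$, $\ell$, $\mathcal H-f(\mathcal H)$. Let $\Pi$ be the projection orthogonal to the last of these. Then $\Pi c=\ell/J$, and

$$\sigma(g)^2=\|\Pi g\|^2-a(g)^2/J\qquad\text{if }(g,\sin\alpha)=0 .\tag{11}$$

Take a continuous centered $g$ with $\|g\|_*\le1$, and let $g_m^\perp$ be its component orthogonal to 1 and $Z$ in $L^2(f_m)$. On the constraint, $\langle g\rangle-f_m(g)=\langle g_m^\perp\rangle$. Tilting $f_m$ by $e^{tg_m^\perp}$ gives, for small $|t|$ and $|x|$,

$$\int e^{tN[\langle g\rangle-f_m(g)]}d\mu_m=r_N\exp\Big\{\frac{Nt^2}2\big[\sigma(g)^2+O(|x|+|t|)\big]\Big\}.\tag{12}$$

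Here $r_N$ is the ratio of the tilted and untilted densities of $\sum_nZ(\alpha_n,p_n)$ at the point $Nf_m(Z)$. The local limit theorem shows that $r_N$ is bounded for large $N$. It also shows that $r_N\to1$ when $t=O(N^{-1/2})$, because the tilt shifts the mean of $Z$ only by $O(t^2)$. Finally, $f_m(g)=a(g)x+O(x^2)$. These estimates are uniform in $g$.

In particular, at $x=X/\sqrt N$, any finite set of variables $\sqrt N\langle g\rangle$ has a Gaussian limit, with convergence of moments. The means are $a(g)X$ and the covariances are $(g_1^\perp,g_2^\perp)$. On the same scale, $P_N(m)/P_b\to e^{\gamma^2X^2/2}$.

**Confinement near the barrier.** We need a bound which remains valid at macroscopic distances from $m_b$. Call a nonnegative function $\xi$ on the energy surface a *noise of size $C$* if, for some $\delta>0$ and all large $N$,

$$\int_{|x|\le\delta}\xi^2\,d\mu\le C^2P_bN^{-3/2}.\tag{13}$$

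This is only a name for an error term, since the dynamics is deterministic. Finite sums of noises are noises, and $\xi$ may change from line to line.

The key estimate is the following. *For each $\eta>0$ there is $\delta>0$ such that every continuous centered $g$ with $\|g\|_*\le1$ satisfies*

$$|\langle g\rangle-a(g)x|\le[\gamma\sigma(g)+\eta]\,|x|+\xi\qquad\text{for }|x|\le\delta,\tag{14}$$

*where $\xi$ is a noise whose size is bounded independently of $g$.*

To prove it, put $\gamma'=\gamma+\eta_1$ and $\sigma'=\sigma(g)+\eta_1$. Choose $\eta_1>0$ so small that $\gamma'\sigma'+2\eta_1\le\gamma\sigma(g)+\eta$ for all such $g$. Define

$$\xi=\big(|\langle g\rangle-f_m(g)|-(\gamma'\sigma'+\eta_1)|x|\big)_+,\qquad t=\frac{\gamma'|x|}{\sigma'}+\frac1{\sqrt N}.$$

For small $\delta$ and large $N$, three bounds hold on $|x|\le\delta$:

- $|f_m(g)-a(g)x|\le\eta_1|x|$, which gives the inequality (14);
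- $P_N(m)\le2P_be^{N\gamma'^2x^2/2}$, by Eq. (8);
- the right-hand side of Eq. (12), at $\pm t$, is at most $Ce^{Nt^2\sigma'^2/2}$.

Since $t\ge N^{-1/2}$, we have $Y_+^2\le N^{-1}e^{tNY}$ for every real $Y$. Consequently

$$P_N(m)\int\xi^2d\mu_m\le\frac{CP_b}N\exp\Big[\frac N2(\sigma't-\gamma'|x|)^2-Nt\eta_1|x|\Big]\le\frac{C'P_b}N\,e^{-\eta_1\sqrt N|x|}.$$

Integration over $x$ gives Eq. (13), as required.

Taking $\eta=1$, we obtain the cruder bound

$$|\langle g\rangle|\le\|g\|_*\,(C|x|+\xi),\tag{15}$$

where $C$, $\delta$ and the size of $\xi$ do not depend on the centered function $g$.

## IV. Dynamics

Let $\Phi_t$ be the pendulum flow, and let $L=p\,\partial_\alpha-h\sin\alpha\,\partial_p$ be its generator. It is skew-adjoint in $L^2(f)$, and $\dot m=\langle Lc\rangle$.

Take a smooth $g$ with bounded derivatives which is even under $(\alpha,p)\to(-\alpha,-p)$. Equation (2) gives exactly

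$$\frac{d\langle g\rangle}{dt}=\langle Lg\rangle+[V'(m)+h]\,\langle\sin\alpha\,\partial_pg\rangle-\frac{\langle p\cos\alpha\rangle\langle\partial_\alpha g\rangle}m .$$

Now $V'(m)+h=-\Lambda Tx+O(x^2)$, and integration by parts gives $f(\sin\alpha\,\partial_pg)=-(Lc,g)/T$. Both $p\cos\alpha$ and $\partial_\alpha g$ are odd, hence centered. Equation (15) then yields

$$\frac{d\langle g\rangle}{dt}=\langle Lg\rangle+\Lambda(Lc,g)\,x+r,\qquad|r|\le C_g(x^2+\xi^2).\tag{16}$$

**The unstable mode.** For $z>0$, define the bounded, continuous, even and centered functions

$$g_\pm=z\int_0^\infty e^{-zt}\,c\circ\Phi_{\pm t}\,dt,\qquad g_0=\tfrac12(g_++g_-).$$

They satisfy

$$Lg_\pm=\pm z(g_\pm-c),\qquad(Lc,g_\pm)=\pm zD(z).\tag{17}$$

Thus the linear part of Eq. (16) reduces to $\pm z\langle g_\pm\rangle$ precisely when $\Lambda D(z)=1$. Equation (4) is therefore the dispersion relation of the linearized Vlasov equation for even perturbations of $f$; compare Ref. [14].

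Let $\rho(d\omega)$ be the spectral measure of $\Pi c=\ell/J$ under the flow. It is even and has mass $1/J$. Since $c-\Pi c$ is invariant,

$$D=\int\frac{\omega^2\,d\rho}{z^2+\omega^2}.$$

Hence $D$ decreases strictly from $D_0=1/J-\rho(\{0\})$ to 0, and $\lambda>0$ if and only if $\Lambda D_0>1$. Put

$$A=\int\frac{z^2\,d\rho}{z^2+\omega^2}=\frac1J-D,\qquad B=\int\frac{z^2\omega^2\,d\rho}{(z^2+\omega^2)^2}>0 .$$

Since $\Pi$ commutes with the flow,

$$a(g_\pm)=a(g_0)=JA,\quad\|\Pi g_\pm\|^2=A,\quad\|\Pi g_0\|^2=A-B,\quad\|Lg_0\|^2=z^2B .$$

Equations (10) and (11) now give two relations. First, if $z=\lambda>0$,

$$\sigma(g_+)=\gamma/\Lambda,\qquad a(g_+)=\gamma\,\sigma(g_+),\qquad(Lc,g_+)=\lambda/\Lambda .\tag{18}$$

Second, whenever $\Lambda D(z)\le1$,

$$a(g_0)^2-\gamma^2\sigma(g_0)^2=JA(1-\Lambda D)+\gamma^2B\ \ge\ \frac{\gamma^2\|Lg_0\|^2}{z^2}>0 .\tag{19}$$

So $a(g_0)>\gamma\sigma(g_0)$. By Eq. (14), $\langle g_0\rangle$ then has the sign of $x$ and is comparable to it, up to a noise. This is what will close the equations of motion.

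Both $\lambda>0$ and $\lambda=0$ occur. The number $D_0$ is the mean conditional variance of $\cos\alpha$ given $\mathcal H$. By rescaling $p$, it is a positive continuous function of $\phi(m_b)$ alone.

- As $E\downarrow E_c$, we have $T\to0$ and $\Lambda\to\infty$. Hence $\lambda>0$.
- As $E\uparrow E_s$, we have $\gamma\to0$, so $\Lambda D_0\to1-J\rho(\{0\})$. If $\rho(\{0\})$ were zero, the conditional mean of $\cos\alpha$ would be affine in $\mathcal H$, and therefore constant because it is bounded. This contradicts $(c,\mathcal H)=-h/\phi'\ne0$. Hence $\lambda=0$ near $E_s$.

The functions $g_\pm$ need not be smooth at the separatrix. We therefore cut their defining integrals at $t=R$. The resulting functions $g_\pm^R$ are smooth with bounded derivatives, and

$$\|g_\pm^R-g_\pm\|_\infty\le2e^{-zR},\qquad Lg_\pm^R=\pm z\big(g_\pm^R-c+e^{-zR}c\circ\Phi_{\pm R}\big).\tag{20}$$

**Reduction to two variables.** Suppose that $\lambda>0$. Take $z=\lambda$ and put $u_\pm=\langle g_\pm^R\rangle$, so that $|u_\pm|\le2$. Apply Eq. (14) to $g_0$, and Eq. (15) to $g_\pm^R$ and $g_\pm^R-g_\pm$. For all large $R$ and small $|x|$, this gives

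$$\operatorname{sgn}(x)(u_++u_-)\ge c_0|x|-\xi,\qquad|u_+|+|u_-|\le C_0|x|+\xi .\tag{21}$$

The positive constants $c_0,C_0$ and the size of $\xi$ are independent of $R$. Likewise, Eqs. (15)–(17) and (20) give

$$|\dot u_\pm\mp\lambda u_\pm|\le Ce^{-\lambda R}(|x|+\xi)+C_R(x^2+\tilde\xi^2),\tag{22}$$

where only $C_R$ and the size of the noise $\tilde\xi$ depend on $R$.

We start the system from the measure $Q$, defined as $\mu$ conditioned on $|x|\le N^{-1/2}$. This slab has probability at least $P_bN^{-1/2}$ for large $N$. Set every noise to zero outside its range $|x|\le\delta$. Liouville's theorem and Eq. (13) then give

$$\int\xi(t)^2\,dQ\le C^2/N\qquad\text{for all times }t .\tag{23}$$

This bound replaces any estimate on the growth of correlations. The use of an invariant measure to control fluctuations is familiar from kinetic theory [15]. Here it works at an entropy minimum because of Eq. (14).

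Fix $0<\eta\le1/6$. Choose $R\ge1/\eta$ large, and then $\delta_\eta$ small. Use Eq. (21) to eliminate $|x|$ from Eq. (22). While $|x|\le\delta_\eta$, we obtain

$$|\dot u_\pm\mp\lambda u_\pm|\le\eta\lambda(|u_+|+|u_-|)+\zeta,\qquad\int\zeta(t)\,dQ\le\frac{\eta\lambda}{\sqrt N},$$

for some $\zeta\ge0$, all $t$ and large $N$. The Chetaev functions $W_q=|u_+|-q|u_-|$, with $q=6\eta$ or $q=2$, thus satisfy almost everywhere

$$\dot W_q\ge\frac\lambda2\big(|u_+|+q|u_-|\big)-3\zeta .\tag{24}$$

By Markov's inequality, the event

$$|u_-(0)|+\int_0^{(\ln N)^2}(\xi+\zeta)\,dt\le N^{-1/4}\tag{25}$$

has $Q$-probability tending to one. We work on this event.

Set $\delta_0=\delta_{1/6}$. Fix $\delta\le\delta_0$, and put $\delta'=\min(\delta_\eta,\delta/2)$. Let $\tau'$ and $\tau$ be the first times at which $|x|$ reaches $\delta'$ and $\delta$. We follow the orbit in two stages.

**From microscopic to macroscopic distances.** For $t\le\tau'$, Eq. (24) gives

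$$W_{6\eta}(t)\ge e^{\lambda t/2}\,[W_{6\eta}(0)-I],\qquad I=3\int_0^\infty e^{-\lambda t/2}\zeta\,dt,$$

and $I$ has mean at most $6\eta/\sqrt N$. The bracket is at least $\sqrt{\eta/N}$ unless

$$|u_+(0)|\le2\sqrt{\eta/N}\qquad\text{or}\qquad6\eta|u_-(0)|+I\ge\sqrt{\eta/N}.$$

As $N\to\infty$, each of these events has probability at most $C\sqrt\eta+o(1)$, with $C$ independent of $\eta$. For the first, this follows from the Gaussian limit and Eq. (18). For the second, it follows from Eqs. (21), (23) and Markov's inequality. Outside these events, $u_+$ keeps its initial sign up to $\tau'$. Since $|u_+|\le2$, we also have $\tau'=O(\ln N)$.

It remains to identify the side of the exit. Equations (24) and (25) give $W_2\ge-o(1)$ up to $\tau'$, that is, $|u_-|\le|u_+|/2+o(1)$. During the time $\delta'/(2v_0)$ before $\tau'$, the sign of $x$ is constant and $|x|\ge\delta'/2$. By Eq. (25), $\xi=o(1)$ at some instant of this interval. At that instant, Eq. (21) forces $u_+$ to have the sign of $x$. Hence $x(\tau')$ has the sign of $u_+(0)$.

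**From $\delta'$ to $\delta$.** In this stage we use the variables constructed for $\eta=1/6$, together with their event (25). Equations (21) and (24) give

$$W_2(t)\ge\frac{\lambda c_0}2\int_0^t|x|\,dt'-o(1)\qquad\text{for }t\le\min\{\tau,(\ln N)^2\}.\tag{26}$$

After $\tau'$ the integral is at least $\delta'^2/(4v_0)$. So $W_2\ge W_*$ from then on, for some $W_*>0$ independent of $N$. We may take $W_*\le C_0\delta'$.

Suppose that $|x|\le W_*/(4C_0)$ at some later time in the range of Eq. (26). Then $|x|\le W_*/(2C_0)$ during the preceding interval of length $W_*/(4C_0v_0)$, and this interval lies after $\tau'$. The second inequality (21) gives $\xi\ge W_*/2$ throughout it, which contradicts Eq. (25).

So $x$ keeps its sign and stays away from zero. By Eq. (26), $W_2$ is then bounded below by a linearly growing function. Since $W_2\le2$, the orbit reaches $|x|=\delta$ within a bounded time after $\tau'$, on the same side.

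For the window $|x|<\delta$, we have shown that

$$\limsup_{N\to\infty}\,Q\big(\mathbf 1_{\mathcal U}\ne\mathbf 1_{\{u_+(0)>0\}}\big)\le C\sqrt\eta .\tag{27}$$

**The frequency for $\lambda>0$.** In Eq. (6), take $\chi=\sqrt N/2$ on the slab $|x|\le N^{-1/2}$. By the Cauchy–Schwarz inequality and Eq. (27), replacing $\mathcal U$ by $\{u_+>0\}$ changes $\sqrt N\nu/P_b$ by at most $C\eta^{1/4}+o(1)$. Let $N\to\infty$, and then $\eta\to0$, which sends $R\to\infty$. We find

$$\frac{\sqrt N\,\nu}{P_b}\longrightarrow\frac12\int_{-1}^1e^{\gamma^2X^2/2}\;\mathbb E\big[Y\mathbf 1_{\{U>0\}}\big]\,dX .$$

Here $(Y,U)$ is the Gaussian limit of $\sqrt N(\langle Lc\rangle,\langle g_+\rangle)$ at $x=X/\sqrt N$.

The function $Lc$ is odd in $p$, so it is orthogonal to 1 and $Z$, and $Y$ has mean zero. By Eq. (18), $U$ has mean $\gamma^2X/\Lambda$ and standard deviation $\gamma/\Lambda$, and its covariance with $Y$ is $\lambda/\Lambda$. Gaussian integration by parts shows that the expectation equals this covariance times the density of $U$ at zero:

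$$\mathbb E\big[Y\mathbf 1_{\{U>0\}}\big]=\frac{\lambda}{\gamma\sqrt{2\pi}}\,e^{-\gamma^2X^2/2}.$$

This proves Eq. (5) for symmetric windows. Monotonicity of $\nu$ extends it to asymmetric windows, and gives the upper bound for wider ones.

**The frequency for $\lambda=0$.** Now Eq. (19) holds for every $z>0$. We use it to construct a dividing surface with small flux, in the spirit of variational transition state theory [11].

Put $g=(g_+^R+g_-^R)/2$ and $u=\langle g\rangle$. Take $R$ so large that $a=a(g)$ exceeds $\gamma\sigma=\gamma\sigma(g)$. The function $g$ is even in $p$, so $(Lc,g)=0$. Equations (14) and (16) give, on a sufficiently small window $|x|\le\delta$,

$$\operatorname{sgn}(x)\,u\ge c_0|x|-\xi,\qquad\dot u=\langle Lg\rangle+r .\tag{28}$$

By monotonicity, it suffices to bound $\nu$ for this window.

Consider the first and the last stretch of duration $\delta/(2v_0)$ in a passage. If $\xi\ge c_0\delta/4$ throughout one of them, call the passage exceptional. By Eq. (13), exceptional passages have frequency $O(P_bN^{-3/2})$. In every other passage, $u$ moves from below $-c_0\delta/4$ to above $c_0\delta/4$. For fixed $y_0>0$ and large $N$, it follows that

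$$\nu\le\frac{\sqrt N}{2y_0}\int_{|x|\le\delta,\ |u|\le y_0/\sqrt N}(\dot u)_+\,d\mu+O(P_bN^{-3/2}).$$

We split the integral at $|x|=X_0/\sqrt N$, with $X_0\ge2y_0/c_0$. In the outer part, Eq. (28) implies $\xi\ge c_0|x|/2$. With Eqs. (15) and (16), this gives $|\dot u|\le C(1+\sqrt N/X_0)\,\xi^2$. The outer part thus contributes at most $[C/(y_0X_0)+o(1)]\,P_bN^{-1/2}$.

In the inner part, $r$ is negligible by Eq. (13), and the Gaussian limit applies. Since $Lg$ is odd in $p$, the limit of $\sqrt N\langle Lg\rangle$ has mean zero and variance $\|Lg\|^2$, and is independent of the limit of $\sqrt Nu$. Letting $N\to\infty$, $X_0\to\infty$ and $y_0\to0$ in this order, we obtain

$$\limsup_{N\to\infty}\frac{\sqrt N\,\nu}{P_b}\le\frac{\|Lg\|}{\sqrt{2\pi}}\int_{-\infty}^\infty e^{\gamma^2X^2/2}\,\frac{e^{-a^2X^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}\,dX=\frac{\|Lg\|}{\sqrt{2\pi(a^2-\gamma^2\sigma^2)}} .$$

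If $\sigma=0$, the Gaussian density is read as a delta function. As $R\to\infty$, Eqs. (19) and (20) bound the right-hand side by $z/(\gamma\sqrt{2\pi})$. Since $z>0$ is arbitrary, the limit is zero. This completes the proof of Eq. (5).

**Escape rates.** Define the rates per unit population, $k_F=\nu/\mu(m>m_b)$ and $k_P=\nu/\mu(m<m_b)$. We apply Laplace's method to Eq. (8). Values of $m$ near 1 are negligible by Cramér's bound. Near the origin, $w\simeq2m/E$ and $s''(0)=-2-1/(2E)$. The result is

$$k_F=\frac{\lambda+o(1)}{2\pi}\,\frac{w(m_b)}{w(m_f)}\sqrt{\frac{|s''(m_f)|}{s''(m_b)}}\;e^{-N[s(m_f)-s(m_b)]},\tag{29}$$

$$k_P=[\lambda+o(1)]\Big(E+\frac14\Big)\,w(m_b)\sqrt{\frac N{2\pi s''(m_b)}}\;e^{-N[s(0)-s(m_b)]}.\tag{30}$$

The extra factor $\sqrt N$ in $k_P$ reflects the rotational symmetry. The barrier is a circle in the magnetization plane, while the paramagnetic state is a point.

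These rates bound the probability of escape. Draw the initial state from $\mu$ conditioned on $m\ge m_2$, with $m_2<m_f$. The probability of reaching $m_1$ before time $t$ is at most

$$\frac{\nu t}{\mu(m\ge m_2)}=k_Ft\,[1+o(1)],$$

uniformly in $t$. The same holds on the paramagnetic side with $k_P$. Both phases thus remain dynamically separated for exponentially long times throughout $E_c<E<E_s$, although the energy surface is connected.

Finally, counting every upward crossing of $m=m_b$ would give the transition state estimate $P_b\|Lc\|/\sqrt{2\pi N}$, where $\|Lc\|^2=Tm_b/\phi(m_b)$. The limiting fraction of these crossings that count as passages is therefore $\lambda/(\gamma\|Lc\|)$, and it vanishes near $E_s$.

Near $E_c$, we have $\|L^2c\|=O(T)$, and hence $D(z)=\|Lc\|^2/z^2+O(T^2)$ at fixed $z$. Both $\lambda^2$ and $\gamma^2\|Lc\|^2$ then tend to $2m_*/\phi(m_*)$. The fraction tends to one, in agreement with the absence of recrossings found in Section II.

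## V. Conclusions

The gap of Ref. [3] is the case $\nu=0$ of a quantitative description of barrier crossing. Passages occur exactly when $E>E_c$. Their frequency follows Eq. (7) at the threshold and Eq. (5) at large $N$. Where the barrier state is Vlasov unstable, this proves the exponential law for the Hamiltonian dynamics itself, together with its prefactor. The proof of Eq. (5) uses only a nondegenerate entropy minimum in $(0,1)$, so it applies to any potential which is a smooth function of $m^2$.

That thermodynamically unstable states can be Vlasov stable is known [14]. Our result gives this distinction a consequence for rare events. The condition $\Lambda D_0=1$ divides the metastable region, and on its stable side almost all crossings of the entropy minimum are recrossings.

Some questions remain open. The frequency $\nu$ is an ensemble average, and we do not claim that individual trajectories switch as a Poisson process. The asymptotic equality is proved for windows of small but macroscopic width. For windows reaching the two entropy maxima we have only the upper bound, because the later relaxation is not controlled. When $\lambda=0$, we have not found the true order of $\nu$. We expect it to be set by collisional relaxation, and it would be of interest to derive it from the microscopic dynamics.
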